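\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}
\renewcommand\d{\partial}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\e{\varepsilon}
\newcommand\dd{\,{\rm d}}
\newcommand\calM{\mathcal M}
\newcommand\calL{\mathcal L}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newtheorem{defi}{Definition}[section]
\newtheorem{theorem}[defi]{Theorem}
\newtheorem{proposition}[defi]{Proposition}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{corollary}[defi]{Corollary}
\newtheorem{remark}[defi]{Remark}

\begin{document}

\title{Convergence of blow-up times in the nonrelativistic limit of the cubic Klein-Gordon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the complex focusing cubic Klein-Gordon equation in $\R^3$ with speed of light $1/\e$ and data of positive frequency. Its lifespan is known to satisfy $\liminf_{\e\to0}T_\e^*\geq T^*$, where $T^*$ is the blow-up time of the limiting cubic Schr\"odinger equation. We prove that $T^*_\e\to T^*$ in two situations: for radial or finite variance data, whenever the Schr\"odinger solution has no strong $L^2$ limit at $T^*$; and for radial data, whenever the blow-up is asymptotically self-similar, with any profile. This covers blow-up on a circle, collapsing rings and Zakharov's radial self-similar collapse. No stability or spectral property is assumed. The main step shows that a self-similar collapse cannot be continued with bounded energy. As a by-product, the Schr\"odinger blow-up time is continuous at all these data, in the corresponding classes.
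\end{abstract}

{\bf Keywords}: cubic Klein-Gordon equation; nonrelativistic limit; blow-up time; self-similar collapse; Carleman estimate.

\section{Introduction}

\subsection{Setting}

A charged scalar field with attractive self-interaction is governed by the Klein-Gordon equation
\begin{equation}\label{KG}
\e^2\d_{tt}u_\e-\Delta u_\e+\e^{-2}u_\e-|u_\e|^2u_\e=0,\quad t>0,\quad x\in\R^3,
\end{equation}
where $u_\e$ is complex-valued and $1/\e$ is the speed of light. We prescribe
\begin{equation}\label{data}
u_\e(0)=\phi_\e\in H^1(\R^3),\quad \d_tu_\e(0)=\e^{-2}\psi_\e\in L^2(\R^3),
\end{equation}
and denote by $T_\e^*$ the lifespan of the solution in $H^1\times L^2$. The data are assumed to have positive frequency, in the sense that
\begin{equation}\label{ass}
\phi_\e\to\phi\ \mbox{ in }H^1,\qquad \e^{-1}\|\psi_\e+i\phi_\e\|_{L^2}\to0\qquad\mbox{as }\e\to0.
\end{equation}
The basic example is $(\phi_\e,\psi_\e)=(\phi,-i\phi)$. The envelope $v_\e:=e^{it/\e^2}u_\e$ is then approximated by the solution $g\in C([0,T^*);H^1)$, with maximal time $T^*$, of
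\begin{equation}\label{NLS}
2i\d_tg+\Delta g+|g|^2g=0,\qquad g(0)=\phi.
\end{equation}

Convergence in the energy space was proved by Machihara, Nakanishi and Ozawa \cite{MNO}, and for data of both frequencies by Masmoudi and Nakanishi \cite{MN}. For real fields, Bao, Lu and Zhang \cite{BLZ} obtained expansions of every order, with explicit growth in time in the defocusing case. Their estimates have since been extended to all times and to rougher data; see Lei and Wu \cite{LW}, and also \cite{LH,SW}.

When the Schr\"odinger solution blows up, the available information is the inequality
\begin{equation}\label{liminf}
\liminf_{\e\to0}T_\e^*\geq T^*,
\end{equation}
see \cite{MNO,MN,BLZ}. It leaves open whether the singularity of \eqref{NLS} predicts a singularity of the relativistic field, or only the failure of the approximation. Error estimates cannot decide this, because the two equations are no longer close once the solution has concentrated to the length $\e$. Nor is blow-up automatically robust. For the mass critical Schr\"odinger equation, the minimal mass blow-up solution is a limit of global solutions, which concentrate and then expand again \cite{Mer,FK}.

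In this paper we prove the converse of \eqref{liminf} for large classes of singularities. To our knowledge, the convergence $T_\e^*\to T^*$ was not known for any datum with $T^*<\infty$.

We write $\|\cdot\|$ for the $L^2$ norm in the space variable, $B_\rho$ for the ball of radius $\rho$ about the origin, and
$E(\phi):=\frac12\|\nabla\phi\|^2-\frac14\|\phi\|_{L^4}^4$. Constants $C$ may depend on the data and on fixed times, but never on $\e$.

\subsection{Main results}

We shall assume one of the following conditions:
\begin{itemize}
\item[(R)] $\phi_\e$ and $\psi_\e$ are radial;
\item[(V)] $\sup_\e\big(\|x\phi_\e\|+\|x\psi_\e\|+\e\||x|\nabla\phi_\e\|\big)<\infty$.
\end{itemize}
From the earlier theory we use only the main theorem of \cite{MNO}.

\begin{proposition}[Convergence before blow-up]\label{prop-MNO}
Under \eqref{ass}, the inequality \eqref{liminf} holds, and $v_\e\to g$ in $C([0,T];H^1)$ for each $T<T^*$.
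\end{proposition}

We call the blow-up of $g$ \emph{asymptotically self-similar} if
\begin{equation}\label{typeI}
\sup_{0\leq t<T^*}(T^*-t)^{\frac14}\|\nabla g(t)\|<\infty
\end{equation}
and if, for some sequence $\lambda_n\to0^+$, some $\mu\in\R$ and some function $Q\neq0$,
\begin{equation}\label{ass-ss}
\lambda_ng(T^*+\lambda_n^2t,\lambda_nx)\to(-t)^{-\frac{1+i\mu}2}Q\Big(\frac x{\sqrt{-t}}\Big)\quad\mbox{in }\mathcal D'\big((-\infty,0)\times\R^3\big).
\end{equation}
Our main result is the following.

\begin{theorem}\label{thm1}
Assume \eqref{ass} and $T^*<\infty$. Then
\begin{equation}\label{main}
\lim_{\e\to0}T_\e^*=T^*
\end{equation}
in each of the following cases.
\begin{itemize}
\item[(i)] {\rm(R)} or {\rm(V)} holds, and $\int_0^{T^*}\|\nabla g(t)\|^2\dd t=\infty$. This is so in particular if $g(t)$ has no strong $L^2$ limit as $t\to T^*$.
\item[(ii)] {\rm(R)} holds, and the blow-up is asymptotically self-similar.
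\item[(iii)] {\rm(R)} holds, and $g(t)\to g^*$ in $L^2$ as $t\to T^*$, where
\begin{equation}\label{morrey}
\sup_{\rho>0}\frac1\rho\int_{B_\rho}|g^*|^2\dd x<\infty
\end{equation}
and $\lambda_ng^*(\lambda_nx)\to A|x|^{-1-i\mu}$ in $\mathcal D'(\R^3\setminus\{0\})$ for some $\lambda_n\to0^+$, $A\neq0$ and $\mu\in\R$.
\end{itemize}
\end{theorem}

For an arbitrary singularity, the Schr\"odinger equation describes the limit for as long as the Klein-Gordon solutions exist. Set
$$
X_T:=C([0,T];L^2)\cap L^2(0,T;H^1)\cap L^4((0,T)\times\R^3).
$$

\begin{theorem}\label{thm2}
Assume \eqref{ass}, and {\rm(R)} or {\rm(V)}.
\begin{itemize}
\item[(i)] Let $\e_n\to0$ and $0<T<\liminf T^*_{\e_n}$. A subsequence of $v_{\e_n}$ converges in $L^2((0,T)\times\R^3)$ to a distributional solution $\tilde g\in X_T$ of \eqref{NLS}. It coincides with $g$ for $t<T^*$, and $\|\tilde g(t)\|=\|\phi\|$ on $[0,T]$.
\item[(ii)] If $E(\phi)<0$, then $\limsup_{\e\to0}T_\e^*<\infty$.
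\end{itemize}
\end{theorem}

The proof also gives a stability statement for \eqref{NLS} itself.

\begin{corollary}\label{cor}
Let $T^*<\infty$ and let $g$ be as in one of the cases of Theorem \ref{thm1}. Let $\phi_n\to\phi$ in $H^1$, where the $\phi_n$ are radial; in case (i) one may assume $\sup_n\|x\phi_n\|<\infty$ instead. Then the solutions of the Schr\"odinger equation with data $\phi_n$ blow up for $n$ large, and their blow-up times converge to $T^*$.
\end{corollary}

\begin{remark}\label{rem-ex}
Theorem \ref{thm1} applies to the three classical blow-up regimes of \eqref{NLS}.
\begin{itemize}
\item For a nonempty open set of axially symmetric $H^1$ data, the solution blows up on a circle, with $\|\nabla g(t)\|^2\sim\log|\log(T^*-t)|/(T^*-t)$; see \cite{HR} and also \cite{Zw}. Case (i) applies, for instance, to every $\phi\in C_c^\infty$ in this set.
\item The radial collapsing rings of \cite{MRS,HPR} satisfy $\|\nabla g(t)\|\sim(T^*-t)^{-2/3}$, so case (i) applies.
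\item Numerically, the generic singularity is Zakharov's self-similar collapse \cite{SS}. A radial profile matching the numerical one was constructed by Donninger and Sch\"orkhuber \cite{DS}, and Li \cite{Li} proved its stability up to finite codimension. Case (ii) applies to every radial solution with this behavior; such solutions exist by Proposition \ref{prop-ex}. Case (ii) and Corollary \ref{cor} hold equally for unstable profiles.
\end{itemize}
\end{remark}

\begin{remark}\label{rem-lim}
We do not prove \eqref{main} for all data. Among the solutions with $\nabla g\in L^2((0,T^*)\times\R^3)$, those that are nonradial, or satisfy neither (ii) nor (iii), are not covered. Real fields, as in \cite{BLZ}, are not covered either, since the conservation of charge is essential below. On the other hand, the equation \eqref{MKG} for $v_\e$ is, up to conjugation and normalization, the Schr\"odinger equation with wave operator that serves as an intermediate model for real fields in \cite{LW,SW}.
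\end{remark}

\subsection{Main ideas}

We make no attempt to follow $u_\e$ at the length $\e$. We show that if \eqref{main} fails, then $g$ has a continuation past $T^*$ with bounded energy, and we then exclude such a continuation. There are three ingredients.

The first is a bound on $\int_0^T\|\nabla u_\e\|^2\dd t$ that is uniform in $\e$ and uses only the existence of $u_\e$ slightly beyond $T$. It comes from the virial identity \cite{Gl,OgT}, written in terms of energy minus charge as in the instability results of Shatah \cite{Sh} and Ohta and Todorova \cite{OhT}. The relativistic variance is not positive. We bound it from below, on average in time, by a weighted form of the concavity argument of Levine \cite{Le} and Cazenave \cite{Ca}. This settles case (i), but not the self-similar case, in which $\|\nabla g\|^2$ is integrable.

The second is a uniqueness theorem. Rescaling a continuation around the singular point gives a solution that emits no radiation; the required bounds adapt an argument of Merle and Rapha\"el \cite{MR}. We prove that such a solution is determined by its singular initial value, however large it is and whatever further singularities it has at the origin. The proof is a Carleman estimate in self-similar variables, in the spirit of the convexity method of \cite{EKPV}. The combination of rescaling and unique continuation is familiar from \cite{ESS}. It follows that the rescaled continuation is exactly self-similar.

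The third is a sign. The tail $A|x|^{-1-i\mu}$ carries mass inward if $\mu>0$ and outward if $\mu<0$. We show that a collapsing self-similar solution must have $\mu>0$, and an expanding one must have $\mu<0$. The two cannot share a tail, so the collapse cannot be reversed.

The paper is arranged as follows. Section \ref{sec2} states the three intermediate results, which are proved in Sections \ref{sec3}, \ref{sec4} and \ref{sec5}. Theorem \ref{thm2} is proved in Section \ref{sec3}, and Theorem \ref{thm1} and Corollary \ref{cor} in Section \ref{sec6}. We usually write $u,v$ for $u_\e,v_\e$.

\section{Reformulation as a continuation problem}\label{sec2}

\subsection{The modulated equation and its identities}

The envelope solves
\begin{equation}\label{MKG}
2i\d_tv+\Delta v+|v|^2v=\e^2\d_{tt}v.
\end{equation}
Hence the quantity
\begin{equation}\label{H}
H_\e:=\frac12D(t)-\frac14\|v(t)\|_{L^4}^4,\qquad D(t):=\e^2\|\d_tv(t)\|^2+\|\nabla v(t)\|^2,
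\end{equation}
is conserved, and $H_\e\to E(\phi)$ by \eqref{ass}. Introduce the densities
$$
\varrho:=\frac12\big(\e^4|u_t|^2+|u|^2+\e^2|\nabla u|^2\big)-\frac{\e^2}4|u|^4,\qquad J:=-\e^2\Re(\bar u_t\nabla u).
$$
Multiplying \eqref{KG} by $\bar u_t$, $\bar u$ and $\d_k\bar u$ gives
\begin{align*}
&\d_t\varrho+\operatorname{div}J=0,\\
&\tfrac{\e^2}2(\e^2\d_{tt}-\Delta)|u|^2=3\e^4|u_t|^2+\e^2|\nabla u|^2+|u|^2-4\varrho,\\
&\d_tJ_k+\textstyle\sum_l\d_l\Re(\d_k\bar u\,\d_lu)+\tfrac14\d_k\big((\e^2\d_{tt}-\Delta)|u|^2-|u|^4\big)=0.
\end{align*}
Since $|u|^2u\in C([0,T_\e^*);L^2)$, these identities are justified by mollification. In particular $\int\varrho\dd x$ is conserved, and it tends to $\|\phi\|^2$ as $\e\to0$.

For a weight $a(x)$, define
$$
Y_a:=\int a|u|^2\dd x,\qquad I_a:=\int\Big(a\varrho-\frac{\e^2}4\Delta a\,|u|^2\Big)\dd x.
$$
The local identities yield
\begin{align}
\frac{\e^4}2Y_a''&=\int a\big(3\e^4|u_t|^2+\e^2|\nabla u|^2\big)\dd x+Y_a-4I_a-\frac{\e^2}2\int\Delta a\,|u|^2\dd x,\label{Y}\\
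I_a''&=\int\Big(\nabla^2a(\nabla v,\nabla\bar v)-\frac14\Delta a\,|v|^4-\frac14\Delta^2a\,|v|^2\Big)\dd x.\label{vir}
\end{align}
We use these for $a=1$, for $a\in C_c^\infty$, and, under (V), for $a=|x|^2$. The last choice is legitimate because $(xu,xu_t)\in C([0,T_\e^*);H^1\times L^2)$. To see this for fixed $\e$, apply the linear energy estimate with the weights $\beta=\min(|x|,N)$, use $\|\beta|u|^2u\|\leq\|u\|_{L^6}^2\|\beta u\|_{L^6}$ and Gronwall's inequality, and let $N\to\infty$. Continuity then follows from the linear equation satisfied by $xu$.

In all three cases $I_a'(0)=-\Re\int\bar\psi_\e(\nabla a\cdot\nabla\phi_\e+\frac12\Delta a\,\phi_\e)\dd x$, and therefore
\begin{equation}\label{init}
|I_a(0)|+|I_a'(0)|+|Y_a(0)|+\e^2|Y_a'(0)|\leq C.
\end{equation}

\subsection{Continuations and rigidity}

Fix a smooth nonincreasing $\zeta$ with $\zeta=1$ on $(-\infty,0]$ and $\zeta=0$ on $[1,\infty)$. For $R>0$ and $r=|x|$, set
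$$
a_R(x):=r^2\zeta\big(\eta\log(r/R)\big).
$$
Here $\eta>0$ is fixed so small that $\d_r^2a_R=2\zeta+3\eta\zeta'+\eta^2\zeta''\leq\frac94$. Thus $0\leq a_R\in C_c^\infty$, and $a_R=|x|^2$ on $B_R$. Define
$$
m_R(f):=R^{-3}\int a_R|f|^2\dd x,\qquad\calM_R(f):=\sup_{\rho\geq R}m_\rho(f).
$$
Then $\calM_R^{1/2}$ is a seminorm, bounded by $CR^{-1/2}\|f\|$. The next statement is the form in which the limit inherits the energy bound.

\begin{theorem}\label{thm-adm}
Under {\rm(R)}, the limit $\tilde g$ in Theorem \ref{thm2} is radial and satisfies, for every $R>0$,
\begin{equation}\label{adm}
\frac{{\rm d}^2}{{\rm d}t^2}\int a_R|\tilde g|^2\dd x+\frac12\|\nabla\tilde g\|^2\leq6E(\phi)+\frac{C_*}R\big(1+\calM_R(\tilde g)\big)^3\quad\mbox{in }\mathcal D'(0,T),
\end{equation}
where $C_*$ is an absolute constant.
\end{theorem}

For a radial solution $g$, the function $w=rg$ solves
\begin{equation}\label{w}
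2i\d_tw+\d_{rr}w+r^{-2}|w|^2w=0,\qquad r>0.
\end{equation}
The rescaled limits of a continuation will belong to the following class.

\begin{defi}\label{def-nr}
A distributional solution of \eqref{w} on $\{t>0,\ r>0\}$ is nonradiating if $w(t,0)=0$ for almost every $t$ and if, for some constant $B$,
\begin{equation}\label{nr}
\int_0^t\|\d_rw(t')\|^2\dd t'\leq B\sqrt t,\qquad\int_0^\rho|w(t,r)|^2\dd r\leq B(\rho+\sqrt t)\qquad\mbox{for all }t,\rho>0.
\end{equation}
\end{defi}

Here the norms are those of $L^2((0,\infty),{\rm d}r)$. The name reflects that a free wave would make the first integral grow linearly in $t$. By the one dimensional Gagliardo-Nirenberg inequality, $w\in L^6([0,\tau]\times K)$ for all $\tau>0$ and compact $K\subset(0,\infty)$. Hence $w_t\in L^2(0,\tau;H^{-1}_{\rm loc})$ and $w\in C([0,\infty);L^2_{\rm loc}(0,\infty))$. In particular the initial value $w(0,\cdot)$ is well defined.

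\begin{theorem}\label{thm-uniq}
Two nonradiating solutions with the same initial value coincide.
\end{theorem}

\begin{theorem}\label{thm-liou}
If a nonradiating solution has initial value $Ar^{-i\mu}$ with $\mu\geq0$, then $A=0$.
\end{theorem}

\subsection{Some key observations}

\begin{itemize}
\item[(1)] Let $f\in L^2(0,T;H^1)\cap L^4((0,T)\times\R^3)$ solve the equation in \eqref{NLS} in distributions. Then $f_t$ lies in the dual space $L^2H^{-1}+L^{4/3}L^{4/3}$. By mollification in time, $f\in C([0,T];L^2)$ and
$\frac{\rm d}{{\rm d}t}\|\chi f\|^2=2\int\chi\nabla\chi\cdot\Im(\bar f\nabla f)\dd x$
for every real bounded Lipschitz $\chi$. So the mass is conserved, and
\begin{equation}\label{flux}
\big|\,\|\chi f(t_2)\|-\|\chi f(t_1)\|\,\big|\leq\|\nabla\chi\|_{L^\infty}\int_{t_1}^{t_2}\|\nabla f\|\dd t,\qquad t_1<t_2.
\end{equation}
\item[(2)] Since $\|g\|_{L^4}^4=2\|\nabla g\|^2-4E(\phi)$, observation (1) shows that $g(t)$ converges in $L^2$ as $t\to T^*$ whenever $\int_0^{T^*}\|\nabla g\|^2\dd t<\infty$. This is the second assertion in Theorem \ref{thm1} (i).
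\item[(3)] The sign condition in Theorem \ref{thm-liou} cannot be dropped. The time reversal of the solution in \cite{DS} gives a counterexample with $\mu<0$.
\end{itemize}

\section{Uniform estimates and compactness}\label{sec3}

\subsection{Two lemmas}

\begin{lemma}\label{lem-conc}
Let $a=1$ or $a=|x|^2$, and let $T<T_\e^*$ and $K>0$. Suppose that $Y=Y_a$ satisfies
$$
\frac{\e^4}2Y''\geq3\e^4\int a|u_t|^2\dd x+Y-K\quad\mbox{on }[0,T].
$$
Then $Y\leq\max\{Y(0),2K\}$ on $[0,T-5\e^2]$.
\end{lemma}

\begin{proof}
Suppose $Y(t_0)>\max\{Y(0),2K\}$. Since $Y''>0$ wherever $Y>K$, the function $Y$ has no interior local maximum above $K$. Hence $Y\geq Y(t_0)>2K$ on $[t_0,T]$. On this interval, the bound $(Y')^2\leq4Y\int a|u_t|^2$ gives
$Y''\geq\frac32(Y')^2/Y+\e^{-4}Y$. The positive function $z=Y^{-1/2}$ therefore satisfies $z''+\frac12\e^{-4}z\leq0$. By Sturm comparison, $T-t_0\leq\sqrt2\pi\e^2<5\e^2$.
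\end{proof}

\begin{lemma}\label{lem-rad}
Under {\rm(R)}, for every $R>0$,
\begin{equation}\label{vir-R}
I_{a_R}''+\frac12D\leq6H_\e+\frac{C_*}R\big(1+\calM_R(v)\big)^3.
\end{equation}
\end{lemma}

\begin{proof}
Write $\calM=\calM_R(v)$. For $\rho\geq R$, let $\Omega=\{\rho\leq|x|\leq2\rho\}$. Since $a_{2\rho}\geq\rho^2$ on $\Omega$, we have $\|v\|_{L^2(\Omega)}^2\leq8\rho\calM$. The radial Sobolev inequality reads
$$
\|v\|_{L^\infty(\Omega)}^2\leq C\rho^{-2}\|v\|_{L^2(\Omega)}\|\nabla v\|+C\rho^{-3}\|v\|^2_{L^2(\Omega)}.
$$
Summing over $\rho=2^jR$, $j\geq0$, we get
$$
\int_{|x|\geq R}|v|^4\dd x+\int|\Delta^2a_R||v|^2\dd x\leq CR^{-\frac12}\calM^{\frac32}\|\nabla v\|+CR^{-1}(\calM+\calM^2).
$$
By \eqref{vir} and radial symmetry, $I''_{a_R}$ is at most a constant times this quantity plus
$$
\frac94\|\nabla v\|^2-\frac32\|v\|_{L^4}^4=\frac94\|\nabla v\|^2+6H_\e-3D\leq6H_\e-\frac34D.
$$
Young's inequality gives \eqref{vir-R}.
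\end{proof}

\subsection{The space-time bound}

\begin{proposition}\label{prop-bd}
Assume \eqref{ass}, and {\rm(R)} or {\rm(V)}. Let $0<T<T_1$. For all small $\e$ such that $T_\e^*>T_1$,
\begin{equation}\label{bd}
\sup_{0\leq t\leq T}\|v(t)\|^2+\int_0^T\big(D(t)+\|v(t)\|_{L^4}^4\big)\dd t\leq C.
\end{equation}
\end{proposition}

\begin{proof}
Fix $T<T_3<T_2<T_1$. For $a=1$, the quantity $I_a=\int\varrho$ is bounded. So \eqref{Y} and Lemma \ref{lem-conc} give $\|u(t)\|\leq C$ on $[0,T_2]$.

Let $I:=I_{a_1}$ under (R), and $I:=I_{|x|^2}$ under (V). We claim that
\begin{equation}\label{claim}
I''+\frac12D\leq C\ \mbox{ on }[0,T_2],\qquad\int_0^{T_3}(T_3-t)^2I\dd t\geq-C.
\end{equation}

Under (R), the first bound is \eqref{vir-R}. For the second, multiply \eqref{Y} with $a=1$ by $T_2-t$ and integrate over $[0,T_2]$. Using \eqref{init}, we find
$\int_0^{T_3}(\e^4\|u_t\|^2+\e^2\|\nabla u\|^2)\dd t\leq C$.
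By the conservation of $\int\varrho$, the same bound holds for $\e^2\|u\|_{L^4}^4$. Thus $\varrho$ is bounded in $L^1((0,T_3)\times\R^3)$, and $\int_0^{T_3}|I|\dd t\leq C$.

Under (V), \eqref{vir} and \eqref{H} give
\begin{equation}\label{vir-V}
I''=2\|\nabla v\|^2+6H_\e-3D\leq6H_\e-D.
\end{equation}
This is the first bound, and it implies $I\leq C$ on $[0,T_2]$. Now \eqref{Y} and Lemma \ref{lem-conc} show that $Y:=Y_{|x|^2}\leq C$ on $[0,T_3]$. Moreover \eqref{Y} gives $4I\geq-\frac{\e^4}2Y''-3\e^2\|u\|^2$. Two integrations by parts and \eqref{init} yield
\begin{equation}\label{low-V}
\int_0^{T_3}(T_3-t)^2I\dd t\geq-C\e^2.
\end{equation}
This proves \eqref{claim} in both cases.

Finally,
$$
\int_0^{T_3}(T_3-t)^4I''\dd t=-T_3^4I'(0)-4T_3^3I(0)+12\int_0^{T_3}(T_3-t)^2I\dd t\geq-C.
$$
Hence $\int_0^{T_3}(T_3-t)^4D\dd t\leq C$ by \eqref{claim}. The $L^4$ bound follows from \eqref{H}.
\end{proof}

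\subsection{Proof of Theorems \ref{thm2} and \ref{thm-adm}}\label{sec33}

Let $\e=\e_n$ and $T$ be as in Theorem \ref{thm2} (i), and set $z:=v+\frac i2\e^2v_t$. By \eqref{bd}, $z-v=O(\e)$ in $L^2((0,T)\times\R^3)$. By \eqref{MKG}, $2iz_t=-\Delta v-|v|^2v$ is bounded in $L^{4/3}(0,T;H^{-1})$. Therefore
$$
\|v(\cdot+\delta)-v\|_{L^2(0,T-\delta;H^{-1})}\leq C(\delta^{\frac14}+\e).
$$
Since $v$ is bounded in $L^2(0,T;H^1)$, the Aubin-Lions-Simon criterion \cite{Si} provides a subsequence converging in $L^2(0,T;L^2_{\rm loc})$ and almost everywhere. By \eqref{bd}, the limit $\tilde g$ belongs to $L^2H^1\cap L^4L^4$ and solves the Schr\"odinger equation. It equals $g$ for $t<T^*$ by Proposition \ref{prop-MNO}. By observation (1), $\tilde g\in X_T$ and $\|\tilde g(t)\|=\|\phi\|$.

Next, $\e^2|u_t|=|\e^2v_t-iv|$, so \eqref{bd} implies
\begin{equation}\label{rho}
\varrho-|v|^2\to0\quad\mbox{in }L^1((0,T)\times\R^3).
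\end{equation}
Hence $\int_0^T\|v\|^2\dd t\to T\|\phi\|^2=\int_0^T\|\tilde g\|^2\dd t$, and $v\to\tilde g$ strongly in $L^2((0,T)\times\R^3)$. This proves Theorem \ref{thm2} (i).

Under (R), it follows that $I_{a_R}\to\int a_R|\tilde g|^2\dd x$ in $L^1(0,T)$, and that $\calM_R(v)\to\calM_R(\tilde g)$ boundedly and in measure. Passing to the limit in \eqref{vir-R}, with weak lower semicontinuity for the gradient term, we obtain Theorem \ref{thm-adm}.

Finally let $E(\phi)<0$. We show that the admissible times $T$ are bounded. Under (R), fix $R$ so large that the right side of \eqref{adm} is at most $3E(\phi)$. The function $\int a_R|\tilde g|^2\dd x$ takes values in $[0,CR^2\|\phi\|^2]$ and has second derivative at most $3E(\phi)$, which bounds $T$. Under (V), \eqref{init}, \eqref{vir-V} and \eqref{low-V} give in the limit
$$
\int_0^{T_3}(T_3-t)^2\big(C_0+C_0t+3E(\phi)t^2\big)\dd t\geq0,
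$$
with $C_0$ independent of $T_3$. This bounds $T_3$, and Theorem \ref{thm2} (ii) follows. \qed

\section{Uniqueness of nonradiating solutions}\label{sec4}

Let $w_1,w_2$ be nonradiating solutions with the same initial value. Their difference $h:=w_1-w_2$ solves
$$
2ih_t+h_{rr}=F:=-r^{-2}\big(|w_1|^2w_1-|w_2|^2w_2\big),\qquad h(0,\cdot)=0.
$$

\subsection{The difference in self-similar variables}

The functions $w_j$ need not decay as $r\to\infty$, but their difference does.

\begin{lemma}\label{lem-var}
For all $\tau>0$, we have $\int_0^\infty(\tau+r^2)|h(\tau,r)|^2\dd r\leq C\tau^{3/2}$.
\end{lemma}

\begin{proof}
Let $w=w_j$, and let $\Omega=[\rho,2\rho]$ with $\rho\geq\sqrt t$. Then $\|w(t)\|_{L^2(\Omega)}^2\leq3B\rho$, and
$$
\|w\|_{L^\infty(\Omega)}^4\leq C\|w\|_{L^2(\Omega)}^2\int_\Omega\big(|w_r|^2+r^{-2}|w|^2\big)\dd r.
$$
Hence $\int_\Omega r^{-2}|w|^6\leq C\int_\Omega(|w_r|^2+r^{-2}|w|^2)$. Summing over dyadic $\rho$ and using Hardy's inequality, we get
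$$
\|rF(t)\|_{L^2(r\geq\sqrt t)}\leq C\big(\|\d_rw_1(t)\|+\|\d_rw_2(t)\|\big).
$$
Let $\beta$ be compactly supported, with $|\beta'|\leq1$ and $0\leq\beta\leq(r-\sqrt\tau)_+$. Then
$$
\frac{\rm d}{{\rm d}t}\|\beta h\|^2=2\int\beta\beta'\Im(\bar hh_r)\dd r+\int\beta^2\Im(\bar hF)\dd r.
$$
Consequently, by \eqref{nr},
$$
\|\beta h(\tau)\|\leq C\int_0^\tau\big(\|\d_rw_1\|+\|\d_rw_2\|\big)\dd t\leq C\tau^{\frac34}.
$$
Let $\beta$ increase to $(r-\sqrt\tau)_+$, and use \eqref{nr} in the region $r\leq2\sqrt\tau$.
\end{proof}

For $s\in\R$ and $y>0$, set
$$
Z(s,y):=e^{-iy^2/4}h(e^s,e^{s/2}y),\qquad b(s):=e^{s/4}\big(\|\d_rw_1(e^s)\|+\|\d_rw_2(e^s)\|\big).
$$
Lemma \ref{lem-var} and \eqref{nr} give, uniformly in $s$,
\begin{equation}\label{Zbd}
\|(1+y)Z(s)\|\leq C,\qquad\|Z_y(s)\|\leq b(s)+C,\qquad\int_s^{s+1}b^2\leq C.
\end{equation}
Let
$$
\calL:=2i\d_s+\d_{yy}+\frac{y^2}4+\frac i2.
$$
A direct computation shows that $\calL Z=e^{-iy^2/4}e^sF(e^s,e^{s/2}y)$. Since $|w_j(t,r)|^2\leq2\|w_j\|_{L^2(0,r)}\|\d_rw_j\|$, we obtain
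\begin{equation}\label{Zeq}
|\calL Z|\leq Cb(s)\,y^{-2}(1+y)^{\frac12}|Z|.
\end{equation}

\subsection{A Carleman estimate}

Two features of \eqref{Zbd} dictate the form of the estimate. Only $yZ$ is known to be square integrable, so the weight on $Z$ may grow only linearly at infinity. Also $b$ is not bounded, so we need a supremum in time on the left side.

Fix $y_0\in(0,1]$, and a smooth nondecreasing $\theta$ with $\theta=0$ on $(-\infty,0]$ and $\theta=1$ on $[1,\infty)$. For $k\geq2/y_0$, define
$$
p(y):=\Big(\frac1k+\int_0^y\theta(z-k^4)\dd z\Big)^{-1},\qquad\Phi(y):=\int_0^yp(z)\dd z.
$$
Then $\Phi=ky$ on $[0,k^4]$, and $e^\Phi$ is affine for $y\geq k^4+1$. Moreover
\begin{equation}\label{p}
0<p\leq k,\quad p'=-\theta(y-k^4)p^2,\qquad\mbox{and}\qquad yp\geq1,\quad y^3p\geq ky_0^3\quad\mbox{for }y\geq y_0.
\end{equation}
The time weight is $\omega(s):=\exp(-\frac1{20}\sqrt{1+s^2})$. It satisfies $|\omega'|+|\omega''|\leq\frac18\omega$.

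\begin{lemma}\label{lem-carl}
There are $k_0$ and $C$, depending only on $y_0$, with the following property. If $k\geq k_0$, if $X(s,y)$ vanishes for $y\leq y_0$, and if
\begin{equation}\label{Xfin}
\int_\R\omega\big(\|yX\|^2+\|X_y\|^2+\|y\calL X\|^2\big)\dd s<\infty,
\end{equation}
then
\begin{equation}\label{carl}
\sum_{l\in\Z}\omega(l)\operatorname*{ess\,sup}_{l\leq s\leq l+1}\|y^{-1}e^\Phi X(s)\|^2\leq Ck^{-\frac12}\int_\R\omega\|e^\Phi\calL X\|^2\dd s.
\end{equation}
\end{lemma}

\begin{proof}
Write $G=\calL X$, $n=|X|^2$ and $j=\Im(\bar XX_y)$. The local balances of mass and momentum are
\begin{align}
(\d_s+\tfrac12)n+j_y&=\Im(\bar XG),\label{loc1}\\
(\d_s+\tfrac12)j+\big(|X_y|^2-\tfrac14n_{yy}\big)_y&=\tfrac y4n+\Re(\bar GX_y)-\tfrac12\d_y\Re(\bar GX).\label{loc2}
\end{align}
They hold in distributions, by mollification in $y$. Let $\Psi=e^{2\Phi}$. We test \eqref{loc1} with $\Psi$ and \eqref{loc2} with $\Psi'$. This is allowed by \eqref{Xfin} and a cut-off at infinity, because $\Psi$ is a quadratic polynomial for large $y$.

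Set $f=e^\Phi X$, $\tilde G=e^\Phi G$, $N=\|f\|^2$ and $P=\int\Psi'j\dd y$. We obtain
\begin{align}
N'+\tfrac12N&=P+\Im\int\bar f\tilde G\dd y,\label{N}\\
P'+\tfrac12P&=\int\Big(\Psi''|X_y|^2-\tfrac14\Psi''''n+\tfrac y4\Psi'n\Big)\dd y+\Re\int\bar G\big(\Psi'X_y+\tfrac12\Psi''X\big)\dd y.\nonumber
\end{align}
Let $c:=\Psi''/\Psi=4p^2+2p'$, so that $c\geq2p^2$. We have $\Psi''|X_y|^2=c|f_y-pf|^2$ and $\Psi''''=(c''+4pc'+c^2)\Psi$. One integration by parts turns the second identity into
\begin{equation}\label{P}
P'+\tfrac12P=\int\Big(c|f_y|^2+\big(\tfrac12yp+\mathcal R\big)|f|^2\Big)\dd y+\Re\int\overline{\tilde G}\,(2pf_y+p'f)\dd y,
\end{equation}
where $\mathcal R:=\frac12cp'-\frac14c''$. Both $\mathcal R$ and $p'$ vanish for $y\leq k^4$. For $y\geq k^4$, \eqref{p} gives
\begin{equation}\label{Rem}
|\mathcal R|+|p'|^2\leq C(p^2+p^4)\leq Ck^3p\leq Ck^{-1}yp.
\end{equation}

Now integrate against $\omega$. By \eqref{N} and two integrations by parts,
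\begin{align*}
\int\omega(P'+\tfrac12P)\dd s&=\int\big(\tfrac14\omega-\omega'+\omega''\big)N\dd s-\int\big(\tfrac12\omega-\omega'\big)\Im\int\bar f\tilde G\dd y\dd s\\
&\leq\int\omega\big(\tfrac38\|f\|^2+\|f\|\|\tilde G\|\big)\dd s.
\end{align*}
Since $yp\geq1$ on the support of $f$, we have $\frac12yp-\frac38\geq\frac18yp$ there. Let $\Gamma:=\int\omega\|\tilde G\|^2\dd s$. For $k$ large, \eqref{P}, \eqref{Rem} and the Cauchy-Schwarz inequality yield
\begin{equation}\label{carl0}
\int\omega\big(\|pf_y\|^2+\|\sqrt{yp}\,f\|^2\big)\dd s\leq C\Gamma.
\end{equation}

Finally let $\Theta(s):=\|y^{-1}f\|^2$. By \eqref{p} and \eqref{carl0}, $\int\omega\Theta\dd s\leq Ck^{-1}\Gamma$. Testing \eqref{loc1} with $y^{-2}\Psi$ gives
$$
\Theta'+\tfrac12\Theta=\int y^{-2}\Big(2\big(p-y^{-1}\big)\Im(\bar ff_y)+\Im(\bar f\tilde G)\Big)\dd y.
$$
As $0\leq p-y^{-1}\leq p$, we get $|\Theta'|\leq\frac12\Theta+y_0^{-1}\Theta^{1/2}(2\|pf_y\|+\|\tilde G\|)$. Hence
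$\int\omega(\Theta+|\Theta'|)\dd s\leq Ck^{-1/2}\Gamma$.
This implies \eqref{carl}, because $\omega$ is comparable to $\omega(l)$ on $[l,l+1]$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-uniq}}

Fix $y_0\in(0,1]$, and a smooth $\chi$ with $\chi=0$ for $y\leq y_0$ and $\chi=1$ for $y\geq2y_0$. Let $X=\chi Z$. By \eqref{Zeq},
$$
|\calL X|\leq Cb(s)y^{-1}|X|+|2\chi'Z_y+\chi''Z|.
$$
Thus \eqref{Xfin} follows from \eqref{Zbd}. Denote the left side of \eqref{carl} by $S_k$; it is finite. The last term above is supported where $\Phi\leq2ky_0$. Using \eqref{Zbd} again, we find
$$
S_k\leq Ck^{-\frac12}\big(S_k+e^{4ky_0}\big),
$$
with $C$ independent of $k$. So $S_k\leq e^{4ky_0}$ for $k$ large. Since $\Phi\geq3ky_0$ for $y\geq3y_0$,
$$
\int_\R\omega\int_{3y_0}^\infty y^{-2}|Z|^2\dd y\dd s\leq Ce^{-2ky_0}.
$$
Letting $k\to\infty$ shows that $Z=0$ for $y\geq3y_0$. As $y_0$ is arbitrary, $w_1=w_2$. \qed

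\section{Self-similar solutions}\label{sec5}

The function $w=t^{-i\mu/2}W(r/\sqrt t)$ solves \eqref{w} for $t>0$ if and only if
\begin{equation}\label{ode}
W''-iyW'+\mu W+y^{-2}|W|^2W=0,\qquad y>0.
\end{equation}

\subsection{Proof of Theorem \ref{thm-liou}}

The two identities used in the next lemma are classical \cite{SS}. We observe that the first forces $|W|$ to overshoot its limit, while the second forbids this when $\mu\geq0$.

\begin{lemma}\label{lem-ode}
Let $\mu\geq0$, and let $W$ solve \eqref{ode} with $W'\in L^2(0,\infty)$ and $W(0)=0$. Then $W=0$.
\end{lemma}

\begin{proof}
The function $W$ is smooth on $(0,\infty)$, and $|W|\leq C\sqrt y$. Set $n=|W|^2$, $j=\Im(\bar WW')$ and $m(y)=\int_0^yn$. Multiplying \eqref{ode} by $\bar W$ and by $\bar W'$ gives
\begin{equation}\label{two}
2j'=yn',\qquad\Big(|W'|^2+\mu n+\frac{n^2}{2y^2}\Big)'=-\frac{n^2}{y^3}.
\end{equation}
Since $W'\in L^2$, we have $\liminf_{y\to0}|j|\leq C\liminf_{y\to0}\sqrt y\,|W'|=0$. The first identity therefore integrates to
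\begin{equation}\label{mass}
2j=yn-m,\qquad\mbox{that is,}\qquad(m/y)'=2y^{-2}j.
\end{equation}
The second identity and $\mu\geq0$ show that $W'$ is bounded for $y\geq1$, so $|j|\leq C\sqrt y$ there. By \eqref{mass}, $m/y$ has a finite limit $\ell$ at infinity, and $n=m/y+2j/y\to\ell$. Thus $W$ is bounded and $j\in L^2$. Using \eqref{mass} once more, we get $|m/y-\ell|\leq Cy^{-3/2}$, and so
$$
\int_0^y(n-\ell)\to0\quad\mbox{as }y\to\infty.
$$

Suppose $W\neq0$. Then $\ell>0=n(0)$, so $n$ exceeds $\ell$ somewhere. Hence $n$ attains its maximum $n_1>\ell$ at some $y_1>0$. Consider
$$
\mathcal G:=|W'|^2+\mu(n-n_1)+\frac{n^2-n_1^2}{2y^2}.
$$
We have $\mathcal G(y_1)\geq0$. By \eqref{two}, $\mathcal G'=(n_1^2-n^2)/y^3\geq0$, with strict inequality for large $y$. So $\mathcal G$ is eventually bounded below by a positive constant. This contradicts $\mathcal G\leq|W'|^2\in L^1(0,\infty)$.
\end{proof}

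Now let $w$ be as in Theorem \ref{thm-liou}. For each $\lambda>0$, the function $\lambda^{i\mu}w(\lambda^2t,\lambda r)$ is a nonradiating solution with the same initial value. By Theorem \ref{thm-uniq} it equals $w$. Hence $w=t^{-i\mu/2}W(r/\sqrt t)$ with $W=w(1,\cdot)$. By Definition \ref{def-nr}, $W'\in L^2$ and $W(0)=0$. Lemma \ref{lem-ode} gives $w=0$, and so $A=0$. \qed

\subsection{Radial solutions of finite mass}

Asymptotically self-similar solutions in $H^1$ are constructed in \cite{Li}, without symmetry. For completeness we give a direct radial construction, by the backward method of Bourgain and Wang \cite{BW}. It is used only in Remark \ref{rem-ex}.

\begin{proposition}\label{prop-ex}
There is a radial $\phi\in H^2$ for which the blow-up of $g$ is asymptotically self-similar.
\end{proposition}

\begin{proof}
By Theorems 1.1 and 1.4 of \cite{DS}, the Schr\"odinger equation has a nonzero solution
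$S=(-t)^{-(1+i\mu_0)/2}Q(x/\sqrt{-t})$ for $t<0$. Here $Q$ is smooth and radial, and $W:=y\bar Q(y)$ satisfies $|W|+y|W'|\leq C$ for $y\geq1$. This $W$ solves \eqref{ode} with $\mu=-\mu_0$.

We first check that $W^{(l)}=O(y^{-l})$ at infinity for every $l$. Assume this up to some order $l\geq1$, and let $U=W^{(l+1)}$. Differentiating \eqref{ode} $l-1$ times gives $U=O(y^{1-l})$. Differentiating it $l$ times gives $U'-iyU=F_l$, where
$$
F_l=O(y^{-l}),\qquad F_l'=(il-\mu)U+O(y^{-2}|U|+y^{-l-3}).
$$
Then $\tilde U:=U+F_l/(iy)$ satisfies
$$
\tilde U'=\Big(iy+\frac{l+i\mu}y\Big)\tilde U+O(y^{-3}|\tilde U|+y^{-l-2}).
$$
So $q:=y^{-l}|\tilde U|$ tends to zero, and $|q'|\leq Cy^{-3}q+Cy^{-2l-2}$. Integrating from infinity gives $q=O(y^{-2l-1})$, whence $U=O(y^{-l-1})$.

It follows that $|\d_x^\alpha S|\leq C_\alpha(|x|+\sqrt{|t|})^{-1-|\alpha|}$. By the equation, $S$ is smooth up to $t=0$ away from $x=0$. Let $\chi\in C_c^\infty(B_2)$ be radial and equal to $1$ on $B_1$. Solving for the Taylor coefficients at $t=0$ and applying Borel's lemma, we find a smooth radial $S_1$, supported in $1\leq|x|\leq2$, such that $g_a:=\chi S+S_1$ solves the equation up to an error $O(|t|^\infty)$ in $H^2$.

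We seek a solution $g_a+h$ with $h(0)=0$. Put $\|h\|_t:=\sum_{l\leq2}|t|^{l/2}\|\nabla^lh\|$. For $-1\leq t<s<0$,
$$
\|g_a(t)h\|_t\leq C|t|^{-\frac12}\|h\|_t,\quad\|h_1h_2\|_t\leq C|t|^{-\frac34}\|h_1\|_t\|h_2\|_t,\quad\|h\|_t\leq|t/s|\,\|h\|_s.
$$
Consider the set of radial $h\in C([-\delta,0);H^2)$ with $\|h(t)\|_t\leq|t|^N$, with the distance given by $\sup_t|t|^{-N}\|\cdot\|_t$. On this set the Duhamel map has Lipschitz constant at most $C/(N-1)$, with $C$ independent of $N\geq2$. Choosing $N$ large and then $\delta$ small, we obtain a fixed point. After a translation in time, $g_a+h$ satisfies \eqref{typeI} and \eqref{ass-ss}.
\end{proof}

\section{Blow-up times in the nonrelativistic regime}\label{sec6}

\subsection{Scale invariant bounds for a continuation}

\begin{lemma}\label{lem-scale}
Let $f$ be a radial solution of the Schr\"odinger equation on $(-\tau_0,\tau_0)$, of class $C_tL^2\cap L^2H^1\cap L^4L^4$, satisfying \eqref{adm} for all $R>0$. Suppose that $f(0)$ satisfies \eqref{morrey}. Then there is $\tau_1>0$ such that, for $|t|\leq\tau_1$ and all $\rho>0$,
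\begin{equation}\label{scale}
\int_{-|t|}^{|t|}\|\nabla f\|^2\dd t'\leq C\sqrt{|t|},\qquad\int_{B_\rho}|f(t)|^2\dd x\leq C\big(\rho+\sqrt{|t|}\big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{morrey}, $M_0:=\sup_{\rho>0}m_\rho(f(0))$ is finite. For $0<R\leq1$, let
$N_R(\tau):=\sup_{|t|\leq\tau}\calM_R(f(t))$.
This function is continuous and nondecreasing, with $N_R(0)\leq M_0$. Test \eqref{adm}, at a radius $\rho\geq R$, with $(\tau-|t|)_+$, where $\tau<\tau_0$. This gives
\begin{multline}\label{tent}
\rho^3\big(m_\rho(f(\tau))+m_\rho(f(-\tau))\big)+\frac12\int_{-\tau}^\tau(\tau-|t|)\|\nabla f\|^2\dd t\\
\leq2M_0\rho^3+\tau^2\Big(6|E(\phi)|+\frac{C_*}\rho\big(1+N_R(\tau)\big)^3\Big).
\end{multline}
Dividing by $\rho^3$ and taking suprema, we find
$$
N_R(\tau)\leq2M_0+\tau^2R^{-4}\big(6|E(\phi)|+C_*(1+N_R(\tau))^3\big).
$$
Choose $c_0>0$ with $c_0^2\big(6|E(\phi)|+C_*(2+2M_0)^3\big)<1$. By continuity, $N_R(\tau)\leq2M_0+1$ as long as $\tau\leq c_0R^2$.

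For small $\tau$, take $\rho=R=\sqrt{\tau/c_0}$ in \eqref{tent}. The right side is then at most $C\tau^{3/2}$, and the first bound in \eqref{scale} follows with $|t|=\tau/2$.

For the second bound we may assume $\rho\geq\sqrt{|t|}$. Apply \eqref{flux} with a cut-off equal to $1$ on $B_\rho$ and supported in $B_{2\rho}$. We obtain
$\|f(t)\|_{L^2(B_\rho)}\leq C\rho^{1/2}+C\rho^{-1}|t|^{3/4}\leq C\rho^{1/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}\label{sec62}

Suppose that \eqref{main} fails. By Proposition \ref{prop-MNO}, there are $\e_n\to0$ and $T$ with $T^*<T<\liminf T_{\e_n}^*$. Theorem \ref{thm2} provides a continuation $\tilde g\in X_T$ of $g$. In particular $\int_0^{T^*}\|\nabla g\|^2\dd t<\infty$, which is a contradiction in case (i).

In cases (ii) and (iii), $\tilde g$ satisfies \eqref{adm}, and $g^*=\tilde g(T^*)$ satisfies \eqref{morrey}. The latter is an assumption in case (iii). In case (ii), Hardy's inequality and \eqref{typeI} give $\|g(T^*-\rho^2)\|_{L^2(B_{2\rho})}\leq C\rho^{1/2}$ for small $\rho$. Then \eqref{flux} and \eqref{typeI} give $\|g^*\|_{L^2(B_\rho)}\leq C\rho^{1/2}$. For the remaining $\rho$ it suffices that $g^*\in L^2$.

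Thus Lemma \ref{lem-scale} applies to $f=\tilde g(T^*+\cdot)$. With $\lambda_n$ from the hypothesis, define
$$
w_n(t,r):=\lambda_nr\,\tilde g(T^*+\lambda_n^2t,\lambda_nr),\qquad|t|\leq\tau_1\lambda_n^{-2},\quad r>0.
$$
These functions solve \eqref{w}. For radial $\varphi\in H^1(\R^3)$ we have $r\varphi\in H_0^1(0,\infty)$ and $4\pi\|\d_r(r\varphi)\|^2=\|\nabla\varphi\|^2$. So \eqref{scale} shows that $w_n$ satisfies \eqref{nr} in both time directions on its interval of definition, with a constant independent of $n$.

On compact subsets of $\R\times(0,\infty)$, the sequence $w_n$ is therefore bounded in $L^\infty_tL^2_r\cap L^2_tH^1_r$ and in $L^6$, and $\d_tw_n$ is bounded in $L^2_tH^{-1}_r$. By the Aubin-Lions and Arzel\`a-Ascoli theorems, a subsequence converges to some $w$ strongly in $L^2_{\rm loc}(\R\times(0,\infty))$, and weakly in $L^2_{\rm loc}(0,\infty)$ at every time. The limit solves \eqref{w} and inherits the bounds. Hardy's inequality passes to the limit, so $w(t,0)=0$ for almost every $t$. Hence
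$$
w^+(t,r):=w(t,r)\quad\mbox{and}\quad w^-(t,r):=\overline{w(-t,r)},\qquad t\geq0,
$$
are both nonradiating solutions.

We have $w(0,r)=Ar^{-i\mu}$ for some constant $A$. In case (iii) this is the hypothesis. In case (ii), \eqref{ass-ss} gives $w(t,r)=\lambda^{i\mu}w(\lambda^2t,\lambda r)$ for all $t<0$ and $\lambda>0$, and this relation extends to $t=0$ by continuity.

If $\mu\geq0$, apply Theorem \ref{thm-liou} to $w^+$. If $\mu<0$, apply it to $w^-$, whose initial value is $\bar Ar^{-i|\mu|}$. Either way $A=0$, which is a contradiction in case (iii).

In case (ii), Theorem \ref{thm-uniq} now gives $w^-=0$. The limit in \eqref{ass-ss} belongs to $L^\infty_{\rm loc}((-\infty,0);L^6)$ by \eqref{typeI}, and it equals $w/r$. Hence $Q=0$, which is again a contradiction. \qed

\subsection{Proof of Corollary \ref{cor}}

Let $g_n$ be the solution with datum $\phi_n$, and $T_n^*$ its lifespan. The local theory in $H^1$ gives $\liminf T_n^*\geq T^*$, and $g_n\to g$ in $C([0,T];H^1)$ for $T<T^*$. This replaces Proposition \ref{prop-MNO}.

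Set $I_a=\int a|g_n|^2\dd x$ and $D=\|\nabla g_n\|^2$, and replace $H_\e$ by $E(\phi_n)$. Then \eqref{vir} is the usual virial identity, so \eqref{vir-R} or \eqref{vir-V} holds. Since the mass is conserved and $I_a\geq0$, we get \eqref{claim} directly, and hence \eqref{bd}.

If $\limsup T_n^*>T^*$, the argument of Section \ref{sec33} produces a continuation $\tilde g\in X_T$ with $T>T^*$, which satisfies \eqref{adm} in the radial case. Section \ref{sec62} shows that no such continuation exists. \qed

\begin{thebibliography}{99}

\bibitem{BLZ} W. Bao, Y. Lu, Z. Zhang, Convergence rates in the nonrelativistic limit of the cubic Klein-Gordon equation, arXiv:2304.06920.

\bibitem{BW} J. Bourgain, W. Wang, Construction of blowup solutions for the nonlinear Schr\"odinger equation with critical nonlinearity, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 25 (1997).

\bibitem{Ca} T. Cazenave, Uniform estimates for solutions of nonlinear Klein-Gordon equations, J. Funct. Anal. 60 (1985).

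\bibitem{DS} R. Donninger, B. Sch\"orkhuber, Self-similar blowup for the cubic Schr\"odinger equation, arXiv:2406.16597.

\bibitem{EKPV} L. Escauriaza, C. E. Kenig, G. Ponce, L. Vega, Hardy's uncertainty principle, convexity and Schr\"odinger evolutions, J. Eur. Math. Soc. 10 (2008).

\bibitem{ESS} L. Escauriaza, G. Seregin, V. \v Sver\'ak, $L_{3,\infty}$-solutions of the Navier-Stokes equations and backward uniqueness, Russian Math. Surveys 58 (2003).

\bibitem{FK} G. Fibich, M. Klein, Continuations of the nonlinear Schr\"odinger equation beyond the singularity, arXiv:1103.1962.

\bibitem{Gl} R. T. Glassey, On the blowing up of solutions to the Cauchy problem for nonlinear Schr\"odinger equations, J. Math. Phys. 18 (1977).

\bibitem{HPR} J. Holmer, G. Perelman, S. Roudenko, A solution to the focusing 3d NLS that blows up on a contracting sphere, Trans. Amer. Math. Soc. 367 (2015).

\bibitem{HR} J. Holmer, S. Roudenko, A class of solutions to the 3d cubic nonlinear Schr\"odinger equation that blow-up on a circle, arXiv:1002.2407.

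\bibitem{LW} Z. Lei, Y. Wu, Non-relativistic limit for the cubic nonlinear Klein-Gordon equations, arXiv:2309.10235.

\bibitem{Le} H. A. Levine, Instability and nonexistence of global solutions to nonlinear wave equations of the form $Pu_{tt}=-Au+\mathcal F(u)$, Trans. Amer. Math. Soc. 192 (1974).

\bibitem{Li} Z. Li, On stability of self-similar blowup for mass supercritical NLS, arXiv:2304.02078.

\bibitem{LH} Y. Lu, F. Huang, Error estimates in the non-relativistic limit for the two-dimensional cubic Klein-Gordon equation, arXiv:2509.08271.

\bibitem{MNO} S. Machihara, K. Nakanishi, T. Ozawa, Nonrelativistic limit in the energy space for nonlinear Klein-Gordon equations, Math. Ann. 322 (2002).

\bibitem{MN} N. Masmoudi, K. Nakanishi, From nonlinear Klein-Gordon equation to a system of coupled nonlinear Schr\"odinger equations, Math. Ann. 324 (2002).

\bibitem{Mer} F. Merle, On uniqueness and continuation properties after blow-up time of self-similar solutions of nonlinear Schr\"odinger equation with critical exponent and critical mass, Comm. Pure Appl. Math. 45 (1992).

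\bibitem{MR} F. Merle, P. Rapha\"el, Blow up of the critical norm for some radial $L^2$ super critical nonlinear Schr\"odinger equations, Amer. J. Math. 130 (2008).

\bibitem{MRS} F. Merle, P. Rapha\"el, J. Szeftel, On collapsing ring blow-up solutions to the mass supercritical nonlinear Schr\"odinger equation, Duke Math. J. 163 (2014).

\bibitem{OgT} T. Ogawa, Y. Tsutsumi, Blow-up of $H^1$ solution for the nonlinear Schr\"odinger equation, J. Differential Equations 92 (1991).

\bibitem{OhT} M. Ohta, G. Todorova, Strong instability of standing waves for the nonlinear Klein-Gordon equation and the Klein-Gordon-Zakharov system, SIAM J. Math. Anal. 38 (2007).

\bibitem{Sh} J. Shatah, Unstable ground state of nonlinear Klein-Gordon equations, Trans. Amer. Math. Soc. 290 (1985).

\bibitem{Si} J. Simon, Compact sets in the space $L^p(0,T;B)$, Ann. Mat. Pura Appl. 146 (1987).

\bibitem{SS} C. Sulem, P.-L. Sulem, The Nonlinear Schr\"odinger Equation: Self-Focusing and Wave Collapse, Springer, 1999.

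\bibitem{Zw} I. Zwiers, Standing ring blowup solutions for cubic NLS, arXiv:1002.1267.

\bibitem{SW} The nonrelativistic limit of the 3D cubic Klein-Gordon equation via the Schr\"odinger-wave approximation, preprint, arXiv:2612.41776.

\end{thebibliography}

\end{document}
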